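# The best constant in the Gaussian stability of Khintchine's inequality below the fourth moment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S=\sum a_i\varepsilon_i$ be a Rademacher sum of variance one and let $G$ be a standard Gaussian variable. Jakimiuk proved that $\mathbb E|G|^p-\mathbb E|S|^p\ge C_p\sum a_i^4$ for $p\ge3$ and some $C_p>0$. Gao and Qian found the best constant for $p\ge4$. We find the best constant for all the remaining exponents at which the sharp Khintchine constant is Gaussian: $2<p<4$ and, with the difference reversed, $1.847\ldots<p<2$. The answer has a phase transition at $p_*\approx3.566$. Below $p_*$ the extremal sum has two equal coefficients. Between $p_*$ and $4$ there is no extremal sum, and the constant is approached in the central limit regime.

## 1. Introduction

Let $\varepsilon_1,\varepsilon_2,\dots$ be independent symmetric random signs. A *normalized Rademacher sum* is $S=\sum_{i=1}^n a_i\varepsilon_i$ with $\sum a_i^2=1$. Write

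$$q(S)=\sum_i a_i^4,\qquad S_n=\frac{\varepsilon_1+\dots+\varepsilon_n}{\sqrt n},\qquad \mu_p=\mathbb E|G|^p=\frac{2^{p/2}}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}2\Big).$$

Let $p_0=1.847\ldots$ be the root in $(1,2)$ of $\Gamma(\frac{p+1}2)=\frac{\sqrt\pi}2$. Haagerup [H] proved that $\mathbb E|S|^p\le\mu_p$ for $p>2$ and $\mathbb E|S|^p\ge\mu_p$ for $p_0\le p<2$. The second inequality fails for $0<p<p_0$.

### Previous results

- Jakimiuk [J, Theorem 1] proved $\mathbb E|S|^p\le\mu_p-C_p\,q(S)$ for $p\ge3$. His constant is of order $10^{-3}$ at $p=3$, and his constant for $p>3$ tends to $0$ as $p\downarrow3$. He conjectured that $C_p=\mu_p-1$ is admissible for all $p\ge3$.
- For $p\ge4$, a bound of this form also follows from the $L_p$–$L_4$ inequality of Barański, Murawski, Nayar and Oleszkiewicz [BMNO].
- Gao and Qian [GQ, Theorem 1.1] proved that $\mu_p-1$ is the best constant for $p\ge4$. They also showed that $S_2$ violates the conjectured inequality for every $2<p<4$. They did not determine the constant in that range.

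There are related deficit estimates for random vectors on spheres [JTT], for even moments of other distributions [CS], and for $p=1$ [X]. To my knowledge, the best constant was not known for any $p\in(p_0,4)\setminus\{2\}$, and for $p<3$ in this range no positive constant had been established.

### The new result

Define

$$C_p^{(2)}=2\,\big|\mu_p-2^{p/2-1}\big|,\qquad C_p^{(\infty)}=\frac{p\,|p-2|}{12}\,\mu_p,\qquad C_p=\min\big\{C_p^{(2)},C_p^{(\infty)}\big\}.$$

**Theorem.** *Let $p_0\le p<4$ and $p\ne2$. Every normalized Rademacher sum satisfies*

$$\operatorname{sgn}(p-2)\,\big(\mu_p-\mathbb E|S|^p\big)\ \ge\ C_p\sum_i a_i^4, \tag{1}$$

*and $C_p$ is the best possible constant. Moreover, the equation*

$$(6-p)(p+4)\,\Gamma\Big(\frac{p+1}2\Big)=12\sqrt\pi$$

*has a unique root $p_*\approx3.566$ in $(2,4)$, and the following hold.*

1. *If $p\le p_*$, then $C_p=C_p^{(2)}$. Equality holds in (1) exactly when there are two nonzero coefficients, both of modulus $1/\sqrt2$.*
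2. *If $p>p_*$, then $C_p=C_p^{(\infty)}$. Inequality (1) is always strict, and the ratio of its two sides tends to $1$ along $S_{2n}$.*

Together with [GQ], this determines the best constant throughout the Gaussian range:

| Range | Best constant | Extremal sums | Source |
|---|---|---|---|
| $p_0\le p<2$ | $2^{p/2}-2\mu_p$ | $S_2$ | this paper |
| $2<p\le p_*$ | $2\mu_p-2^{p/2}$ | $S_2$ | this paper |
| $p_*\le p<4$ | $p(p-2)\mu_p/12$ | $S_{2n}$, $n\to\infty$ | this paper |
| $p\ge4$ | $\mu_p-1$ | $S_1$ | [GQ] |

For example, at $p=3$ the sharp inequality is

$$\mathbb E|S|^3\le 2\sqrt{2/\pi}-\big(4\sqrt{2/\pi}-2\sqrt2\big)\sum_i a_i^4,$$

with constant $0.3631\ldots$.

### Method

When all $a_i^2\le\frac12$, we use Haagerup's Fourier representation and AM–GM step [H] to reduce (1) to an integral inequality with one parameter. We prove that inequality by the distribution function method of Nazarov and Podkorytov [NP], which Mordhorst [M] applied to Haagerup's inequality for $2<p<3$. Here the method must accommodate an extra term representing the deficit (Sections 3 and 4).

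When some $a_i^2>\frac12$, we use a polarization identity. It expresses the deficit through the deficits of two sums with no dominant coefficient, plus a remainder that can be estimated directly (Section 5).

## 2. Fourier reformulation

Fix $p\in[p_0,4)\setminus\{2\}$ and put

$$m=\frac p2,\qquad \gamma=m-1,\qquad \beta=2-m\in(0,1.1).$$

For a Rademacher sum $X$ with variance $\sigma^2$ and characteristic function $\varphi_X$, let

$$I(X)=\int_0^\infty\big(e^{-\sigma^2t^2/2}-\varphi_X(t)\big)\,t^{-p-1}\,dt .$$

The integral converges absolutely, and $I(\lambda X)=\lambda^pI(X)$ for $\lambda\ge0$. By scaling, there is a constant $k_p>0$ such that

$$|x|^p=k_p\int_0^\infty\frac{1-\cos xt}{t^{p+1}}\,dt\quad(p<2),\qquad |x|^p=k_p\int_0^\infty\frac{\cos xt-1+x^2t^2/2}{t^{p+1}}\,dt\quad(p>2).$$

Hence the left side of (1) equals $k_pI(S)$.

Now put $x=\sqrt v\,G$ in these formulas, take expectations, and differentiate twice at $v=1$. This gives

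$$p|p-2|\mu_p=k_p\int_0^\infty t^{3-p}e^{-t^2/2}dt=k_p2^{\beta-1}\Gamma(\beta).$$

Therefore $C_p^{(2)}=k_p\kappa_2$, $C_p^{(\infty)}=k_p\kappa_\infty$ and $C_p=k_p\kappa$, where

$$\kappa_2=2I(S_2),\qquad \kappa_\infty=\frac{2^\beta\,\Gamma(\beta)}{24},\qquad \kappa=\min\{\kappa_2,\kappa_\infty\}.$$

Here we used $\kappa_2\ge0$, which holds because the convex function $p\mapsto\Gamma(\frac{p+1}2)$ equals $\frac{\sqrt\pi}2$ at $p_0$ and at $2$. Thus (1) is equivalent to

$$I(S)\ge\kappa\,q(S). \tag{2}$$

## 3. Sums with no dominant coefficient

For $s\ge2$ let

$$H(s)=s\int_0^\infty\Big(e^{-t^2/2}-\big|\cos(t/\sqrt s)\big|^s\Big)t^{-p-1}dt .$$

For even $n$ we have $H(n)=I(S_n)/q(S_n)$. In particular, $H(2)=\kappa_2$.

**Proposition 1.** *We have $H(s)>\kappa$ for all $s>2$, and $H(s)\to\kappa_\infty$ as $s\to\infty$.*

**Corollary 2.** *If $\max a_i^2\le\frac12$, then (2) holds. It is strict unless all nonzero $a_i^2$ equal $\frac12$.*

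*Proof.* Discard the zero coefficients. By the weighted AM–GM inequality,

$$\prod_i\cos(a_it)\le\sum_i a_i^2|\cos(a_it)|^{1/a_i^2}.$$

Hence $I(S)\ge\sum a_i^4H(a_i^{-2})$. Now apply Proposition 1 and $H(2)\ge\kappa$. ∎

To prove Proposition 1, we link the variables $\theta\in(0,\pi/2)$ and $w\in(0,\infty)$ by

$$w=-2\log\cos\theta .$$

Define

$$F=\sum_{k\ge0}\Big[(k\pi+\theta)^{-p}-\big((k+1)\pi-\theta\big)^{-p}\Big],\qquad D=F-w^{-m}-c\,w^{1-m},$$

where

$$c=\frac p{12}\cdot\frac{\kappa}{\kappa_\infty}=\frac{C_p}{|p-2|\mu_p}\in\Big[0,\frac p{12}\Big].$$

We write $\partial=d/d\theta$. The following lemma is proved in Section 4.

**Lemma 3.** *At every zero of $D$ in $(0,\pi/2)$ we have $\partial D<0$.*

*Proof of Proposition 1.* Rescaling gives

$$H(s)=s^{1-m}\int_0^\infty\big(e^{-st^2/2}-|\cos t|^s\big)t^{-p-1}dt.$$

We also have

$$e^{-st^2/2}-|\cos t|^s=\frac s2\int_0^\infty e^{-sw/2}\big(\mathbf 1_{\{-2\log|\cos t|>w\}}-\mathbf 1_{\{t^2>w\}}\big)\,dw .$$

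For fixed $t$ this integrand has constant sign, and the integral defining $H(s)$ converges absolutely. So Fubini's theorem applies. The set $\{t>0:-2\log|\cos t|>w\}$ is the union of the intervals $(k\pi+\theta,(k+1)\pi-\theta)$, $k\ge0$. Hence

$$H(s)=\frac{s^\beta}{2p}\int_0^\infty e^{-sw/2}\,(F-w^{-m})\,dw. \tag{3}$$

Since $1-m=\beta-1$, we also have

$$\frac{s^\beta}{2p}\int_0^\infty e^{-sw/2}\,w^{1-m}\,dw=\frac{12}p\,\kappa_\infty. \tag{4}$$

Let $R(w)=w^{m-1}(F-w^{-m})$. As $\theta\to0$, we have $F=\theta^{-p}+O(\theta)$ and $w=\theta^2+\theta^4/6+O(\theta^6)$. Since $p>1$, it follows that $R(0+)=p/12$. As $w\to\infty$, we have $F=O(\cos\theta)=O(e^{-w/2})$. Thus $R$ is bounded. Substituting $w=v/s$ in (3) and (4) and using dominated convergence, we get $H(s)\to\kappa_\infty$.

Next, (3) and (4) give

$$H(s)-\kappa=\frac{s^\beta}{2p}\int_0^\infty e^{-sw/2}D\,dw .$$

Since $H(2)\ge\kappa$, we have $\int_0^\infty e^{-w}D\,dw\ge0$. If $D$ has no zero, it is therefore positive, and we are done. Otherwise, by Lemma 3, $D$ has exactly one zero $w_*$, where its sign changes from $+$ to $-$. Then, for $s>2$,

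$$\int_0^\infty e^{-sw/2}D\,dw>e^{-(s-2)w_*/2}\int_0^\infty e^{-w}D\,dw\ge0. \qquad ∎$$

## 4. Proof of Lemma 3

We split $(0,\pi/2)$ at the point $\theta_1$, where $\theta_1=\arctan2$ if $p<2$ and $\theta_1=\arctan4$ if $p>2$.

### 4.1. The range $\theta\ge\theta_1$

Write $F_p$ for $F$ and let $v=\pi/2-\theta$. From $u^{-p}=\Gamma(p)^{-1}\int_0^\infty t^{p-1}e^{-ut}dt$ we get

$$F_p=\frac1{\Gamma(p)}\int_0^\infty t^{p-1}\frac{\sinh(vt)}{\sinh(\pi t/2)}\,dt .$$

So $-\partial F_p/F_p$ is the mean of the increasing function $t\mapsto t\coth(vt)$ under the probability density proportional to this integrand. Raising $p$ multiplies the density by an increasing function. By Chebyshev's association inequality, the mean is therefore nondecreasing in $p$.

The partial fraction expansion of the cotangent gives $F_1=\cot\theta$ and $F_3=\cos\theta/\sin^3\theta$. Hence

$$-\partial F/F\ge\tan\theta+r\cot\theta\qquad\text{whenever }r\in\{1,3\},\ r\le p .$$

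At a zero of $D$, the derivative $\partial D$ has the sign of $\partial\log\frac{w^mF}{1+cw}$. We have $\partial w=2\tan\theta$ and $\cot^2\theta=1/(e^w-1)$. It therefore suffices to show that

$$w+\frac{rw}{e^w-1}+\frac{2cw}{1+cw}>p. \tag{5}$$

**If $p\le3$,** take $r=1$. The first two terms of (5) add up to the increasing function $w/(1-e^{-w})$. Its value is $\frac54\log5>2$ when $\tan\theta=2$, and $\frac{17}{16}\log17>3$ when $\tan\theta=4$. Since $c\ge0$, (5) follows.

**If $3<p<4$,** take $r=3$ and put $u=p-3$. We first check that $c\ge\frac15$. By convexity and $\Gamma'(2)>0.4$, we have $\Gamma(2+u/2)\ge1+u/5$. Also $\sqrt\pi/2<0.9$. Therefore

$$\frac{C_p^{(2)}}{(p-2)\mu_p}\ge\frac2{1+u}\Big(1-\frac{0.9}{1+u/5}\Big)=\frac{1+2u}{(1+u)(5+u)}\ge\frac15 .$$

Since also $p/12>\frac15$, we get $c\ge\frac15$. As $w\ge\log17>2.5$, the third term of (5) exceeds $\frac23$.

The first two terms add up to $w(e^w+2)/(e^w-1)$. For $w\ge\log17$, the logarithmic derivative of this function is at least $1/w-3e^{-w}>0$. So the function is at least $\frac{19}{16}\log17>\frac{10}3$, and (5) follows.

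### 4.2. Preliminary estimates for $\theta\le\arctan4$

Let $x=\theta^2\le x_1:=(\arctan4)^2$. In the rest of Section 4, **primes denote derivatives in $x$**. Thus $w'=\tan\theta/\theta$.

The product formula for the cosine gives

$$\frac wx=\sum_{j\ge0}\omega_jx^j=1+\frac x6+\frac{2x^2}{45}+\frac{17x^3}{1260}+\cdots,\qquad \omega_j=\frac2{j+1}\sum_{k\ge0}\big((k+\tfrac12)\pi\big)^{-2j-2}.$$

The sequence $(\omega_j)$ is log-convex, being a sum of log-convex sequences. Kaluza's theorem [K] states that if $(\omega_j)$ is positive and log-convex with $\omega_0=1$, then $1-1/\sum\omega_jx^j$ has nonnegative coefficients. By the recursion defining them, these coefficients are at most $\omega_j$. So the series converges for $x<\pi^2/4$.

It follows that the three functions

$$y=1-\frac xw,\qquad \delta=\frac yx=\frac1x-\frac1w=\frac16+\frac x{60}+\frac{5x^2}{1512}+\cdots,\qquad \eta=\frac{\delta-1/6}x$$

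are power series in $x$ with nonnegative coefficients. Every such series is increasing and convex, so on $[0,x_1]$ it lies below its chord.

We need their values at $x_1$. There $\theta=1.325817\ldots$, $x_1=1.75779\ldots$ and $w=\log17=2.833213\ldots$. Using

$$\delta'=\frac{w'}{w^2}-\frac1{x^2},\qquad \eta'=\frac{\delta'-\eta}x,\qquad y'=\delta+x\delta',$$

we find that at $x=x_1$

$$w'<3.018,\quad \delta<0.216,\quad \delta'<0.0523,\quad \eta'<0.01376,\quad y<0.38,\quad y'<0.308. \tag{6}$$

In particular, $\delta'\le\frac1{60}+0.0203x$ and $w'\le1+1.15x$ on $[0,x_1]$.

Write $F=\theta^{-p}-L$. Then

$$L=\sum_{k\ge1}\big[(k\pi-\theta)^{-p}-(k\pi+\theta)^{-p}\big],\qquad \partial L=pZ_{p+1},\qquad\text{where } Z_r=\sum_{k\in\mathbb Z\setminus\{0\}}|k\pi+\theta|^{-r}.$$

The function $L$ is an odd power series in $\theta$ with positive coefficients. Similarly, the binomial expansion and the values of $\zeta(4),\zeta(6),\zeta(8)$ give $Z_4\ge\frac1{45}+\frac{4x}{189}+\frac{x^2}{135}$. Therefore

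$$\delta'+\frac{w'}{288}\le0.0202+0.0243x<0.0222+0.0211x+0.0074x^2\le Z_4. \tag{7}$$

The middle inequality holds because the difference of its two sides has negative discriminant.

For $p>2$ we also use the functions

$$K=(1-y)^\gamma\Big(1+\frac{\gamma w}6\Big),\qquad N=\theta^{-p}-w^{-m}-\frac p{12}w^{1-m}.$$

For $0\le\gamma\le1$ and $z\ge0$, Taylor's formula gives

$$1+\gamma z\le(1+z)^\gamma+z^2/8\le(1+z)^\gamma(1+z^2/8).$$

Take $z=w/6$ and note that $(1-y)^{-1}=1+w\delta\ge1+w/6$. This gives

$$K\le1+\frac{w^2}{288}<1.028. \tag{8}$$

Finally,

$$D=N-L+\Big(\frac p{12}-c\Big)w^{1-m}, \tag{9}$$

and for $p>2$ the last term is nonnegative and nonincreasing.

### 4.3. The range $\theta\le\theta_1$

In each of three cases we show that $D$, multiplied by a positive smooth function, has negative derivative. This implies Lemma 3 in the present range.

**Case $p_0\le p<2$.** Here $-0.1<\gamma<0$ and $\theta\le\arctan2=1.1071\ldots$. We have

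$$w^\gamma D=M-w^\gamma L-c,\qquad\text{where } M=\frac{(1+w\delta)^m-1}w=m\delta\int_0^1(1+uw\delta)^\gamma du .$$

The last integral is at most $1$ and decreases in $\theta$. Using (7) and $|k\pi+\theta|\ge\pi-\theta>1$ for $k\neq0$, we obtain

$$\partial M\le p\theta\delta'\le p\theta Z_4\le\frac{\theta}{\pi-\theta}\,pZ_3\le0.55\,\partial L .$$

On the other hand, $L\le\theta\,\partial L$ by convexity. Also $\theta\tan\theta/w\le\tan\theta/\theta<1.81$ and $w^\gamma\ge(\log5)^{-0.1}>0.95$. Hence

$$\partial(w^\gamma L)=w^\gamma\Big(\partial L-2|\gamma|\frac{\tan\theta}wL\Big)\ge0.95\,(1-0.362)\,\partial L>0.6\,\partial L .$$

Thus $\partial(w^\gamma D)<0$.

**Case $2<p\le3$.** Differentiate $N$, and use (8), the identity $x^2w'/w^2=1+x^2\delta'$, and (7):

$$\partial N=p\theta^{-p-1}\Big(\frac{x^2w'}{w^2}K-1\Big)\le p\theta^{3-p}\Big(\delta'+\frac{w'}{288}\Big)<p\theta^{3-p}Z_4\le pZ_{p+1}=\partial L .$$

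The last inequality uses $\theta\le|k\pi+\theta|$. By (9), $\partial D<0$.

**Case $3<p<4$.** Here $\frac12<\gamma<1$. By (9), it suffices to show that $\big((N-L)/\theta\big)'<0$, since then $(D/\theta)'<0$.

Since $x/6=y-x^2\eta$, we have

$$\theta^pN=1-(1-y)^\gamma(1+\gamma y)+mx^2\eta(1-y)^\gamma .$$

The $y$-derivative of $1-(1-y)^\gamma(1+\gamma y)$ is $m\gamma y(1-y)^{\gamma-1}$. Consequently, with $\alpha=(p-3)/2>0$,

$$\frac N{m\theta}=x^{-\alpha}\nu,\qquad\text{where } \nu=\gamma\delta^2\int_0^1u(1-uy)^{\gamma-1}du+\eta(1-y)^\gamma .$$

Differentiate $\nu$, and use $1-uy\ge1-y$, $\gamma(1-\gamma)\le\frac14$ and $\gamma>\frac12$. This gives

$$\nu'\le\gamma(1-y)^{\gamma-1}(\delta\delta'-\eta y')+\eta'(1-y)^\gamma+\frac{\delta^2y'}{12(1-y)^{3/2}} .$$

From $\delta=\frac16+x\eta$ and $y=x\delta$ we get

$$\delta\delta'-\eta y'=x\Big(\frac{\eta'}6-\eta^2\Big)\le\frac{(1-y)w\,\eta'}6 .$$

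So the first two terms in the bound for $\nu'$ add up to at most $K\eta'$. By (8),

$$\nu'\le1.028\,\eta'+\frac{\delta^2y'}{12(1-y)^{3/2}} .$$

The right side is a power series with nonnegative coefficients. It is less than $0.0038$ at $0$, and by (6) it is less than $0.01661$ at $x_1$. Hence

$$\nu'\le b(x):=0.0038+0.0073x\qquad\text{on }[0,x_1].$$

We claim that also

$$\Big(\frac N{m\theta}\Big)'=x^{-\alpha}\Big(\nu'-\frac{\alpha\nu}x\Big)\le b(x). \tag{10}$$

This is clear for $x\ge1$. For $x<1$ we have $\nu\ge\eta(1-y)>0.01>b(x)/2$. So the middle expression in (10) is at most $b(x)\,x^{-\alpha}(1-\frac\alpha{2x})$. This is at most $b(x)$, because $x^\alpha\ge1+\alpha\log x\ge1-\frac\alpha{2x}$.

To bound $L$, keep only the summand $k=1$ and the first terms of its expansion. Writing $(u)_j=u(u+1)\cdots(u+j-1)$, we get

$$\Big(\frac L{m\theta}\Big)'\ge\frac{2(p+1)_2}{3\pi^{p+3}}+\frac{(p+1)_4}{15\pi^{p+5}}\,x+\frac{(p+1)_6}{420\pi^{p+7}}\,x^2 .$$

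Each coefficient is log-concave in $p$, so its minimum over $[3,4]$ is attained at an endpoint. The coefficients are $\frac{40}{3\pi^6},\frac{56}{\pi^8},\frac{144}{\pi^{10}}$ at $p=3$. At $p=4$ they take the smaller values $\frac{20}{\pi^7},\frac{112}{\pi^9},\frac{360}{\pi^{11}}$. Thus

$$\Big(\frac L{m\theta}\Big)'\ge0.00662+0.00375x+0.00122x^2 .$$

Subtracting (10) gives

$$\Big(\frac{L-N}{m\theta}\Big)'\ge10^{-5}\,(282-355x+122x^2)>0,$$

since $355^2<4\cdot282\cdot122$. This completes the proof of Lemma 3. ∎

## 5. Sums with a dominant coefficient

**Proposition 4.** *If $\max a_i^2>\frac12$, then $I(S)>\kappa\,q(S)$.*

We need two lemmas. Write $\operatorname{sinc}t=\sin t/t$ and $u_+=\max\{u,0\}$.

**Lemma 5.** *Let $T$ be a normalized Rademacher sum and let $q=q(T)$. For $0\le t\le\pi$,*

$$\varphi_T(t)-\cos t\ge(1-q)\,\frac{t^4}{12}\Big(1-\frac{t^2}4\Big)_+ .$$

*Proof.* Let $h(z)=\cos\sqrt z$, so that $\varphi_T(t)=\mathbb Eh(t^2T^2)$. With $u=\sqrt z$,

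$$h''(z)=\frac{\sin u-u\cos u}{4u^3}=\frac18\int_0^1(1-v^2)\cos(uv)\,dv\ge\frac1{12}-\frac z{120}.$$

The first formula shows that $h$ is convex on $[0,\pi^2]$. Also $h(\pi^2)=-1$ and $h'(\pi^2)=0$. Thus $h(\min\{z,\pi^2\})$ is a convex minorant of $h$ on $[0,\infty)$. Jensen's inequality gives $\varphi_T(t)\ge\cos t$ for $0\le t\le\pi$.

The lower bound on $h''$ shows that $h(z)-z^2/24+z^3/720$ is convex on $[0,\infty)$. If $T=\sum b_i\varepsilon_i$, then

$$\mathbb ET^4=3-2q,\qquad \mathbb ET^6=15-30q+16\sum b_i^6\le15-14q .$$

A second application of Jensen's inequality gives

$$\varphi_T(t)-\cos t\ge\frac{t^4}{24}(\mathbb ET^4-1)-\frac{t^6}{720}(\mathbb ET^6-1)\ge(1-q)\frac{t^4}{12}\Big(1-\frac{7t^2}{30}\Big).$$

Since $\frac7{30}<\frac14$, the two bounds together prove the lemma. ∎

**Lemma 6.** *For $0<\beta\le1.1$,*

$$J_1:=\int_0^\pi(\operatorname{sinc}t)^2\,t^{2\beta-1}dt-\int_0^\infty(1-e^{-t^2})^2\,t^{2\beta-5}dt>\frac7{24}\Gamma(1+\beta),$$

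$$J_2:=\frac16\int_0^2\operatorname{sinc}t\,\Big(1-\frac{t^2}4\Big)t^{2\beta+1}dt>\frac1{12}\Gamma(1+\beta).$$

*Proof.* We substitute $z=t^2$ in all the integrals.

*The bound for $J_2$.* From $\operatorname{sinc}t\ge1-t^2/6$ and $4^\beta\ge e^{4\beta/3}\ge(1+\beta)(1+\beta/3)$ we get

$$12J_2\ge\int_0^4\Big(1-\frac z6\Big)\Big(1-\frac z4\Big)z^\beta dz=\frac{4^{\beta+1}(\beta+7)}{3(\beta+1)(\beta+2)(\beta+3)}\ge\frac49\cdot\frac{\beta+7}{\beta+2}>1.1 .$$

Since $\Gamma\le1$ on $[1,2]$ and $\Gamma(1+\beta)=\beta\Gamma(\beta)$, we have $\Gamma(1+\beta)\le1.1$. This proves the bound.

*The bound for $J_1$.* The numbers $\rho_k=9/(k\pi)^2$, $k\ge1$, lie in $(0,1)$ and sum to $\frac32$. By Euler's product and Bernoulli's inequality,

$$\operatorname{sinc}\sqrt z=\prod_{k\ge1}\Big(1-\rho_k\frac z9\Big)\ge\Big(1-\frac z9\Big)^{3/2}\qquad(0\le z\le9).$$

Also $\big((1-e^{-z})/z\big)^2=\int_0^1\int_0^1e^{-z(u+v)}du\,dv$. Evaluating the resulting beta and gamma integrals, we obtain

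$$2J_1\ge\Gamma(\beta)\,(P-Q),\qquad\text{where } P=\frac{6\cdot9^\beta}{\Gamma(4+\beta)},\quad Q=\int_0^1\!\!\int_0^1(u+v)^{-\beta}du\,dv .$$

It remains to show that $P-Q>7\beta/12$.

The function $\beta\mapsto\int_1^2s^{-\beta}ds$ is convex, with values $1$ at $\beta=0$ and $\frac12$ at $\beta=2$. Hence

$$Q=\frac2{2-\beta}\int_1^2s^{-\beta}ds\le\frac{1-\beta/4}{1-\beta/2}=1+\frac\beta4+\frac{\beta^2}{8-4\beta}\le1+\frac\beta4+0.278\beta^2 .$$

Let $\psi=\Gamma'/\Gamma$. We have $\psi(4)=1.2561\ldots$ and $\psi'(4)=\frac{\pi^2}6-\frac{49}{36}<0.284$, and $\psi'$ is decreasing. By Taylor's formula,

$$\log P\ge\ell:=0.94\beta-0.142\beta^2\ge0.78\beta .$$

Therefore

$$P\ge1+\ell+\frac{\ell^2}2+\frac{\ell^3}6\ge1+0.94\beta+0.16\beta^2+0.079\beta^3.$$

Combining the two estimates,

$$P-Q-\frac{7\beta}{12}\ge\beta\,(0.106-0.118\beta+0.079\beta^2)>0,$$

because the quadratic has negative discriminant. ∎

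*Proof of Proposition 4.* Separating the dominant coefficient, write

$$\sqrt2\,S=\sqrt A\,\varepsilon+\sqrt B\,T,\qquad A=1+d,\quad B=1-d,\quad 0<d\le1 .$$

Here $T$ is a normalized Rademacher sum independent of the sign $\varepsilon$; if $B=0$, take any such $T$. Put $q=q(T)$, so that $q(S)=(A^2+qB^2)/4$. We must prove that

$$2I(\sqrt2\,S)>2^{m-1}\kappa\,(A^2+qB^2). \tag{11}$$

**Step 1: polarization.** Let

$$f=\cos(\sqrt A\,t),\qquad g=\varphi_T(\sqrt B\,t),\qquad f_0=e^{-At^2/2},\qquad g_0=e^{-Bt^2/2}.$$

Integrate the identity

$$2(f_0g_0-fg)=(f_0^2-f^2)+(g_0^2-g^2)+(g-f)^2-(g_0-f_0)^2$$

against $t^{-p-1}dt=t^{2\beta-5}dt$. With $\widetilde T$ an independent copy of $T$, we obtain

$$2I(\sqrt2\,S)=(2A)^mI(S_2)+(2B)^mI\Big(\frac{T+\widetilde T}{\sqrt2}\Big)+J,$$

where

$$J=\int_0^\infty\big[(g-f)^2-(g_0-f_0)^2\big]t^{2\beta-5}dt .$$

All squared coefficients of $(T+\widetilde T)/\sqrt2$ are at most $\frac12$, and the fourth powers of its coefficients sum to $q/2$. Applying Corollary 2 to this sum and to $S_2$ gives

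$$2I(\sqrt2\,S)\ge2^{m-1}\kappa\,(A^m+qB^m)+J .$$

So (11) will follow from

$$J>2^{m-1}\kappa\,\big[A^2-A^m+q(B^2-B^m)\big]. \tag{12}$$

**Step 2: an upper bound for the right side of (12).** For $u>0$ we have $u^2-u^m=u^2(1-u^{-\beta})\le\beta u^2\log u$, and this extends to $u=0$ by continuity. Taylor's formula gives $A^2\log A\le d+\frac32d^2+\frac13d^3$. Also $B^2\log B\le-B^2d$. So the bracket in (12) is at most

$$\beta\Big[d+\tfrac32d^2+\tfrac13d^3-B^2d+(1-q)B^2d\Big]\le\beta\Big[\tfrac72d^2+(1-q)B^2d\Big].$$

We have $0\le\kappa\le\kappa_\infty$ and $2^{m-1}\kappa_\infty\beta=\Gamma(1+\beta)/12$. Hence the right side of (12) is at most

$$\Gamma(1+\beta)\Big[\frac7{24}d^2+\frac1{12}(1-q)B^2d\Big]. \tag{13}$$

**Step 3: a lower bound for $J$.** By convexity of $\sinh$ on $[0,\infty)$, for all $t\ge0$,

$$0\le g_0-f_0=2e^{-t^2/2}\sinh(dt^2/2)\le d\,(1-e^{-t^2}).$$

Next, write $g-f=U_1+U_2$, where

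$$U_1=\cos(\sqrt B\,t)-\cos(\sqrt A\,t),\qquad U_2=\varphi_T(\sqrt B\,t)-\cos(\sqrt B\,t).$$

The numbers $\lambda_\pm=(\sqrt A\pm\sqrt B)/2$ satisfy $\lambda_+^2+\lambda_-^2=1$ and $2\lambda_+\lambda_-=d$. In particular, $(1-\lambda_+^2z)(1-\lambda_-^2z)\ge1-z\ge0$ for $z\in[0,1]$. Applying this to each factor of Euler's product, we get for $0\le t\le\pi$

$$U_1=d\,t^2\operatorname{sinc}(\lambda_+t)\operatorname{sinc}(\lambda_-t)\ge d\,t^2\operatorname{sinc}t\ge0 .$$

On the same interval, Lemma 5 and $B\le1$ give

$$U_2\ge(1-q)B^2\,\frac{t^4}{12}\Big(1-\frac{t^2}4\Big)_+ .$$

Now use $(g-f)^2\ge U_1^2+2U_1U_2$ on $[0,\pi]$, and $(g-f)^2\ge0$ elsewhere. This yields

$$J\ge d^2J_1+(1-q)B^2d\,J_2 .$$

By Lemma 6 and $d>0$, this is strictly larger than (13). Thus (12) holds. ∎

## 6. Proof of the Theorem

**The inequality and its sharpness.** Corollary 2 and Proposition 4 prove (2), and hence (1). We have $I(S_2)/q(S_2)=\kappa_2$. By Proposition 1, $I(S_{2n})/q(S_{2n})=H(2n)\to\kappa_\infty$. So the constant is best possible.

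**Equality.** By the strictness statements in Corollary 2 and Proposition 4, equality holds if and only if $\kappa=\kappa_2$ and $S$ has exactly two nonzero coefficients, both of modulus $1/\sqrt2$.

**The transition point.** We have

$$C_p^{(2)}-C_p^{(\infty)}=2\mu_p\operatorname{sgn}(p-2)\bigg[\frac{(6-p)(p+4)}{24}-\frac{\sqrt\pi}{2\,\Gamma(\frac{p+1}2)}\bigg].$$

This has the sign of $(p-2)\chi(p)$, where

$$\chi(p)=\log\frac{(6-p)(p+4)\,\Gamma(\frac{p+1}2)}{12\sqrt\pi}.$$

Direct evaluation gives

$$\chi(2)=\chi(4)=0,\qquad \chi(3)=\log\frac{21}{12\sqrt\pi}<0,\qquad \chi'(4)=\tfrac12\psi(\tfrac52)-\tfrac38<0,$$

where $\psi(\frac52)=0.703\ldots$. Hence $\chi$ has a zero $p_*\in(3,4)$. On $[1,4]$,

$$\chi'''(p)=\frac18\psi''\Big(\frac{p+1}2\Big)-\frac2{(6-p)^3}+\frac2{(p+4)^3}<0 .$$

By the remainder formula for interpolation at the nodes $2,p_*,4$, for each $p\in[1,4]$ there is $\xi\in[1,4]$ such that

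$$\chi(p)=\tfrac16\chi'''(\xi)\,(p-2)(p-p_*)(p-4).$$

So $p_*$ is the only zero of $\chi$ in $(2,4)$. Moreover, for $p\in[p_0,4)\setminus\{2\}$ the difference $C_p^{(2)}-C_p^{(\infty)}$ has the sign of $p-p_*$. This proves assertions 1 and 2. ∎

## References

[BMNO] A. Barański, D. Murawski, P. Nayar, K. Oleszkiewicz, *On the optimal $L_p$–$L_4$ Khintchine inequality*, preprint, 2025.

[CS] Á. Chávez, S. Sheng, *Stability of Khintchine-type inequalities via log-monotonicity*, arXiv:2606.19313.

[GQ] P. Gao, J. Qian, *Fourth-moment geometry of Rademacher sums*, arXiv:2608.17802.

[H] U. Haagerup, *The best constants in the Khintchine inequality*, Studia Math. 70 (1981), 231–283.

[J] J. Jakimiuk, *Stability of Khintchine inequalities with optimal constants between the second and the $p$-th moment for $p\ge3$*, arXiv:2503.07001.

[JTT] J. Jakimiuk, C. Tang, T. Tkocz, *Khinchin inequalities for uniforms on spheres with a deficit*, arXiv:2506.22040.

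[K] T. Kaluza, *Über die Koeffizienten reziproker Potenzreihen*, Math. Z. 28 (1928), 161–170.

[M] O. Mordhorst, *The optimal constants in Khintchine's inequality for the case $2<p<3$*, Colloq. Math. 147 (2017); arXiv:1601.07850.

[NP] F. Nazarov, A. Podkorytov, *Ball, Haagerup, and distribution functions*, in: Complex Analysis, Operators, and Related Topics, Oper. Theory Adv. Appl. 113, Birkhäuser, 2000, 247–267.

[X] X. Xie, *Stability of Szarek's inequality with best constant*, arXiv:2610.07526.
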